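# Critical exponents and two further crossovers in the Fermi accelerator with a van der Pol wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle of negligible mass bounces elastically between a fixed wall and a wall that follows a van der Pol limit cycle with amplitude parameter $y_0$ and nonlinearity $\chi$. Simulations have suggested that its velocity obeys a homogeneous scaling law with one crossover. We study the height $V_*$ of the first invariant spanning curve, which is the supremum of the speeds that slow particles can reach. For small $y_0$ and every $\chi>0$, we prove upper and lower bounds that differ by at most one logarithmic factor. They give the exact exponents $\alpha=1/2$, $\beta=1$ and $z=-2$. They also reveal two further crossovers, at $\chi\sim y_0^{-9/4}$ and $\chi\sim y_0^{-5/2}$, with cubic growth in $\chi$ between them, so no homogeneous law holds for $V_*$. Beyond the last crossover, and for $\chi$ up to any power of $1/y_0$, we prove the sharp law $V_*\sim(3/\pi^2)\chi y_0^2\ln(\chi^2y_0^5)$.

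## I. Introduction

Fermi's explanation of cosmic ray energies [1] led to a simple mechanical question: how fast can a ball become when it bounces between a fixed wall and an oscillating one? For smooth periodic motion, invariant curves keep the speed bounded [2,3]. If the wall velocity has jumps, unbounded orbits can exist [4,5]. For a sinusoidal wall, estimates based on the standard mapping and on simulations place the first invariant spanning curve at a speed proportional to the square root of the amplitude [6,7]. Rigorous conditions that exclude invariant curves were recently given by Lamas and Marò [8].

A relaxation oscillator lies between the smooth and singular cases, since its motion is analytic but develops abrupt jumps. Botari and Leonel [9] introduced the model with a van der Pol wall. For a particle of negligible mass, they found numerically that the saturated average velocity has a plateau proportional to $y_0^\alpha$ and grows as $\chi^\beta$ beyond a crossover $\chi_c\propto y_0^z$. Their fits gave $\alpha=0.52(1)$, $\beta=1.2(3)$ and $z=-2.1(1)$, and they proposed one homogeneous scaling function. We know of no derivation of the dependence on $\chi$. The boundedness theorems do not supply it, because they concern a fixed wall motion.

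In this paper we determine that dependence for $V_*$, the height of the curve that confines the chaotic sea. Up to a logarithmic factor there are four regimes:

1. For $\chi\lesssim y_0^{-2}$, $V_*$ is of order $y_0^{1/2}$.
2. For $y_0^{-2}\lesssim\chi\lesssim y_0^{-9/4}$, it is of order $\chi y_0^{5/2}$.
3. For $y_0^{-9/4}\lesssim\chi\lesssim y_0^{-5/2}$, it is of order $\chi^3y_0^{7}$.
4. For $\chi\gtrsim y_0^{-5/2}$, it is of order $\chi y_0^{2}$.

The first two give exponents close to the fits of Ref. [9]. The other two are new. In the fourth we also find the logarithm and its coefficient. The same laws hold for the mean speed over the region below the curve.

Section II defines the model and estimates the wall motion. Section III gives a criterion for invariant curves. The four regimes are proved in Sec. IV and the sharp law in Sec. V. Section VI contains the conclusions.

## II. The model and the mapping

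The fixed wall is at $y=1$. The moving wall follows the limit cycle of
$$\frac{d^2y}{d\tau^2}+\chi(y^2-y_0^2)\frac{dy}{d\tau}+y=0$$
and is unaffected by collisions. Put
$$a=y_0,\qquad \epsilon=\chi y_0^2,\qquad \lambda=1+\epsilon,\qquad \kappa=a\lambda^2,\qquad L=\ln(1+\lambda).$$
Throughout, $a$ is smaller than a suitable absolute constant. Positive constants $c,C$ do not depend on $a$ or $\chi$, and $\asymp$ means equality up to such constants.

We use the time $t=\lambda\tau$ and write $y=aX(t)$. With $b=\epsilon/\lambda$,
$$X''+b(X^2-1)X'+\lambda^{-2}X=0. \tag{1}$$
Let $T$ be the period, $\ell=1-aX$ the gap between the walls, and $v_w=\max|\ell'|$.

If the particle leaves the moving wall at time $t_j$ with speed $v_j>3v_w$, the next collision is given by the mapping $P$:
$$v_jd_j=\ell(t_j)+\ell(t_{j+1}),\qquad v_{j+1}=v_j-2\ell'(t_{j+1}),\qquad d_j=t_{j+1}-t_j. \tag{2}$$
This is an exact twist mapping [8]. Indeed,
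$$dh_j=E_j\,dt_j-E_{j+1}\,dt_{j+1},\qquad h_j=\frac{[\ell(t_j)+\ell(t_{j+1})]^2}{2d_j},\qquad E=\frac{v^2}{2}+v\ell'. \tag{3}$$
It preserves the measure $(v+\ell')\,dv\,dt$.

Call a particle *slow* if its initial speed is below $10v_w$. Let $v_*$ be the supremum of the speeds ever reached by slow particles. In the original units this is $V_*=\lambda v_*$. A collision changes the speed by at most $2v_w$, so repeated collisions at very low speed do not affect $v_*$.

A *barrier* is a compact invariant set that separates the two ends of the phase cylinder. A barrier in $v>10v_w$ bounds $v_*$ from above.

Conversely, suppose that $v_*$ is finite, and extend $P$ below $5v_w$ to an exact twist mapping of the cylinder [10]. The forward images of $\{v<10v_w\}$ form a connected open set whose closure is invariant, by exactness. By Birkhoff's theorem [11], its upper boundary is an invariant Lipschitz graph $\mathcal C$. This is the first invariant spanning curve. On it, $v\ge10v_w$ and $\max v=v_*$.

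### A. The motion of the wall

Write Eq. (1) as $X'=Y-b(X^3/3-X)$, $Y'=-\lambda^{-2}X$. We use the following classical facts [12,13].

- The cycle depends continuously on $\epsilon$. It has one maximum and one minimum per period, and $X(t+T/2)=-X(t)$.
- As $\epsilon\to0$, it tends to a harmonic oscillation of amplitude 2 and period $2\pi$.
- As $\epsilon\to\infty$, $T/\lambda^2\to3-2\ln2$. The cycle tends to the singular cycle formed by two arcs of $Y=X^3/3-X$ and two jumps at $Y=\mp2/3$. While $X$ descends through $[-1,0]$, $Y=-2/3+O(1/\lambda)$.

In particular, $T\asymp\lambda^2$ and $v_w\le Ca$.

The limiting downward jump solves $U'=-(U-1)^2(U+2)/3$. Up to a time shift,
$$U=1-\frac{3}{1+\zeta},\qquad \zeta+\ln\zeta=-3t. \tag{4}$$
Thus $\zeta$ is the principal Lambert function of $e^{-3t}$, and $U$ is holomorphic for $|\mathrm{Im}\,t|<\pi/3$.

A *weight* is a positive periodic function with $m(t+s)\le C(1+|s|)^4m(t)$. Its value at a point is comparable to its integral over a unit neighborhood. Sums of a weight over separated points are therefore bounded by integrals.

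**Lemma 1.** *Choose $t=0$ at the fastest point of the descent, and set $\langle t\rangle=1+\mathrm{dist}(t,\frac T2\mathbb Z)$. There is $r>0$ such that $X$ is holomorphic and uniformly bounded for $|\mathrm{Im}\,t|\le r$. There are weights $m_1,m_2$ such that, in this strip,*
$$|X^{(j)}(t)|\le m_j(\mathrm{Re}\,t),\qquad \int_0^Tm_1\,dt\le C,\qquad \int_0^T\langle t\rangle m_2\,dt\le C. \tag{5}$$
*Also $\max X''\ge c$. Any fixed $r<\pi/3$ is allowed when $\epsilon$ is large enough.*

*Proof.* The cycles lie in a fixed compact set, and the vector field is polynomial with bounded coefficients. This gives a uniform $r$. For $\epsilon=\infty$, each point of the singular cycle is an equilibrium or lies on $\pm U$. Continuous dependence and compactness then allow any $r<\pi/3$ for large $\epsilon$. The bound $\max X''\ge c$ follows from continuity in $\epsilon$ and the two limits.

Consider a zero of $X''$ during the descent. By Eq. (1), either $X>1$ or $-1<X<0$ there, and
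$$X'''=-\lambda^{-2}X'\,\frac{1+X^2}{1-X^2}.$$
Since $X''<0$ at the maximum, its first zero has $X'''\ge0$, which excludes $X>1$. In $(-1,0)$ every zero has $X'''>0$, so there is exactly one.

Hence $X'$ is monotone between consecutive points of $\frac T2\mathbb Z$. Since $\int_0^T|X'|\le C$, monotonicity gives $\langle t\rangle|X'|\le C$, and integration by parts gives $\int_0^T\langle t\rangle|X''|\le C$.

On the real axis put $g_1=|X'|+\lambda^{-2}$ and $g_2=|X''|+g_1^2$. Then $\int_0^T g_1\le C$ and $\int_0^T\langle t\rangle g_2\le C$. Gronwall's inequality, applied to Eq. (1) and its derivative, gives $|X^{(j)}(t+s)|\le Cg_j(t)$ for $|\mathrm{Re}\,s|\le1$, $|\mathrm{Im}\,s|\le r$. Take $m_j$ to be a large multiple of the convolution of $g_j$ with $(1+|t|)^{-4}$. ∎

### B. A fixed interval

We also use the standard rescaling to a fixed interval. Unfold a flight so that the position $\xi$ runs from $-\ell(t_j)$ to $\ell(t_{j+1})$, and set
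$$q=\xi/\ell,\qquad x=\int_0^t\ell^{-2}dt,\qquad p=\ell(v-\ell'q).$$
Then
$$\frac{dq}{dx}=p,\qquad \frac{dp}{dx}=-G(x)q,\qquad G=\ell^3\ell''. \tag{6}$$
At a collision, $q$ passes from $1$ to $-1$ and $p$ is continuous. The period in $x$ is $S\asymp\lambda^2$.

Let $\langle x\rangle$ be one plus the distance to the image of $\frac T2\mathbb Z$. Fix $\sigma<r$. Since $dx/dt=1+O(a)$ in the strip, Lemma 1 gives, for small $a$, a weight $g$ with
$$|G(x)|\le g(\mathrm{Re}\,x)\quad(|\mathrm{Im}\,x|\le\sigma),\qquad \int_0^S\langle x\rangle g\,dx\le Ca. \tag{7}$$

For a reference momentum $p_0=2/\eta$, put $u=(p^2+Gq^2)/p_0^2$ and take $Q=(q+1)/2$ as time. Equation (6) becomes $dx/dQ=K_u$, $du/dQ=-K_x$, with
$$K=2\eta\sqrt{u-\eta^2G(x)q^2/4}. \tag{8}$$
In these variables $P$ is the flow from $Q=0$ to $Q=1$.

## III. A criterion for invariant spanning curves

Consider more generally
$$K=\eta\,[K_0(u)+F(x,u,Q)],\qquad K_0=u^2/2\ \text{ or }\ K_0=2\sqrt u.$$
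We assume that $F$ is real for real arguments, continuous in $Q\in[0,1]$, and periodic in $x$ with period $S\ge1$. It is holomorphic for $|\mathrm{Im}\,x|\le\sigma$, $|u-1|\le1/4$, and there $|F|\le m(\mathrm{Re}\,x)$ for a weight $m$. Let $A$ be the time-one mapping.

The next proposition combines exponentially accurate averaging, due to Neishtadt [14] and sharpened by Treschev [15], with the commuting mappings used in renormalization [16]. We prove it because we need the precise dependence on $S$ and $m$.

**Proposition.** *Fix $0<\sigma'<\sigma$ and an upper bound for $\eta$. There are $\delta,\sigma_1>0$ such that the following holds when $\max m\le\delta$.*

*(a) There are functions $Z,R$ of $(x,I,Q)$, periodic in $x$ and holomorphic for $|\mathrm{Im}\,x|,|I-1|\le\sigma_1$, with $Z$ periodic in $Q$, such that*
$$Z_Q+\partial_x[K(x,I+Z,Q)]=\eta R_x,\qquad |Z|\le Cm,\qquad |R|\le Cm\,e^{-2\pi\sigma'/\eta}. \tag{9}$$

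*(b) If also $\eta\le\delta$ and*
$$S\,e^{-2\pi\sigma'/\eta}\int_0^Sm\,dx\le1, \tag{10}$$
*then $A$ has a barrier in $|u-1|\le C(\max m+\eta)$.*

*Proof of (a).* Write $\omega=K_0'(I)$. Choose $\vartheta<1$ and a small $\sigma_1$ such that $\vartheta^2(\sigma-\sigma_1)\ge\sigma'$ and $\vartheta|\omega|<1$ for $|I-1|\le\sigma_1$. Let $\psi$ be smooth and even, equal to 1 on $[-\vartheta^2,\vartheta^2]$, and supported in $[-\vartheta,\vartheta]$. Let $\Pi$ multiply the Fourier mode $e^{i\nu x}$ by $\psi(\eta\nu/2\pi)$.

The equation
$$Z_Q+\eta\omega Z_x+\eta\Pi f_x=0 \tag{11}$$
has the $Q$-periodic solution $Z=-\mathcal Mf$, where, with $Q-s$ taken modulo 1,
$$\widehat{\mathcal Mf}(\nu,Q)=\int_0^1\frac{i\eta\nu\,e^{-i\omega\eta\nu s}}{1-e^{-i\omega\eta\nu}}\;\psi\!\left(\frac{\eta\nu}{2\pi}\right)\hat f(\nu,Q-s)\,ds. \tag{12}$$
The multiplier is a smooth, compactly supported function of $\eta\nu$, uniformly in $s$ and $I$. Its convolution kernel decays faster than any power on the scale $\eta$. Hence $|f|\le m$ in the strip $|\mathrm{Im}\,x|\le\sigma$ implies $|\mathcal Mf|\le Cm$ there.

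Now set
$$f=K_0(I+Z)-K_0(I)-\omega Z+F(x,I+Z,Q). \tag{13}$$
On a ball $|Z|\le Cm$, the map $Z\mapsto-\mathcal Mf$ has Lipschitz constant $O(\delta)$ in the norm $\sup|Z|/m$. It therefore has a fixed point, which satisfies the identity in Eq. (9) with $R=(1-\Pi)f$.

To bound $R$, put $s=\sigma-\sigma_1$. Then $R$ is obtained from $f(x+is)+f(x-is)$ by the multiplier
$$\frac{1-\psi(\eta\nu/2\pi)}{2\cosh s\nu}.$$
This multiplier and its first six derivatives have $L^1$ norm $O(e^{-2\pi\sigma'/\eta})$. Its kernel is thus $O(e^{-2\pi\sigma'/\eta}(1+|x|)^{-6})$, which gives the bound.

*Proof of (b).* Apply (a) with $(\sigma+\sigma')/2$ in place of $\sigma'$, and put $\varrho=e^{-\pi(\sigma+\sigma')/\eta}$. By Eq. (11), there is a function $\Sigma$, vanishing at $x=Q=0$, with
$$\Sigma_x=Z,\qquad \Sigma_Q=-\eta(\omega Z+\Pi f).$$
It is periodic in $Q$, because the $s$-integral of the multiplier in Eq. (12) is $\psi/\omega$. The canonical change $u=I+Z$, $\varphi=x+\Sigma_I$ turns the Hamiltonian into $\eta[K_0(I)+R]$.

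The angle $\varphi$ has period $\tilde S(I)=S+\int_0^SZ_I\,dx$, and both $\tilde S-S$ and $\tilde S'$ are $O(\delta S)$. So $\rho=\eta\omega/\tilde S$ satisfies $|\rho'|\asymp\rho\asymp\eta/S$. Choose a real $I_0=1+O(\eta/S)$ for which $n=1/\rho(I_0)$ is an integer, and put
$$\theta=n\varphi/\tilde S(I),\qquad J=n^2\rho(I)-n.$$
The period of $\theta$ is $n$. Without $R$, the mapping would be $(\theta,J)\mapsto(\theta+1+J/n,J)$.

Follow a complex orbit starting in $|\theta|,|J|\le20$ for $n$ steps. As long as $I-I_0=O(1/n)$ and $\varphi-\eta\omega(I_0)Q=O(\eta)$, we have $\mathrm{Im}\,x=O(\eta)$, because $\partial x/\partial I=O(S)$ at fixed $\varphi$. Cauchy's estimates give
$$|dI/dQ|\le C\eta\varrho m,\qquad |d\varphi/dQ-\eta\omega(I)|\le CS\eta\varrho m.$$
Meanwhile $\mathrm{Re}\,x$ advances at a rate comparable to $\eta$ through a distance $O(S)$. By Eq. (10), the accumulated errors in $\theta$ and $J$ are at most
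$$Cn\varrho\int_0^Sm\,dx\le C\eta^{-1}e^{-\pi(\sigma-\sigma')/\eta}=O(\eta).$$
This also keeps the assumed bounds valid for all $n$ steps.

Thus $A$ is $O(\eta)$-close to the unit translation in $\theta$, and $B=A^n-(n,0)$ is $O(\eta)$-close to $(\theta+J,J)$. The same holds for any fixed number of derivatives on a smaller real square. The mappings $A$ and $B$ commute.

Take a smooth $\phi\ge0$ supported in $(-1,1)$ and positive on $[-3/4,3/4]$. On $|\theta|,|J|\le5$ define
$$\Psi=\frac{\sum_{|j|\le7}\phi(\theta\circ A^j)\,[A^j-(j,0)]}{\sum_{|j|\le7}\phi(\theta\circ A^j)}.$$
Then $\Psi$ is close to the identity and $\Psi\circ A=\Psi+(1,0)$. Hence $\Psi B\Psi^{-1}$ descends to an annulus with $\theta$ taken modulo 1.

Every closed graph on this annulus meets its image. To see this, lift the graph to an arc $\gamma$ from a point $O$ to $AO$, and join $O$ to $BO$ by an arc $\gamma_1$. The signed area between the graph and its image is the integral of $u\,dx$ around $\gamma+A\gamma_1-B\gamma-\gamma_1$. By exactness, $A^*(u\,dx)-u\,dx=d\Phi$ with $\Phi$ periodic in $x$. The integral is therefore
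$$\Phi(BO)-\Phi(O)-\sum_{j=0}^{n-1}\left[\Phi(A^{j+1}O)-\Phi(A^jO)\right]=0.$$

Moser's theorem [17] states that a mapping with this intersection property, sufficiently close to $(\theta+J,J)$ in a fixed $C^k$ norm, has an invariant graph in $1/4<J<3/4$. Let $\gamma$ be the corresponding arc. Then $B^{\pm1}\gamma\subset\gamma\cup A^{\pm1}\gamma$. On the original cylinder, $\bigcup_{0\le j<n}A^j\gamma$ is therefore invariant and contains a loop winding once around. It is the required barrier. ∎

## IV. The case of arbitrary $\chi$

**Theorem 1.** *For all sufficiently small $y_0$ and all $\chi>0$,*
$$c\,\lambda\min\{\sqrt a+\kappa,\ 1\}\ \le\ V_*\ \le\ C\,\lambda\min\{\sqrt{aL}+\kappa L,\ \ln(2+\kappa)\}. \tag{14}$$

The two sides differ by a factor of at most $CL$. The crossovers are at $\epsilon=1$, $\kappa=\sqrt a$ and $\kappa=1$, which gives the four regimes of Sec. I. The proof has three parts.

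### A. A barrier at high speed

Apply the Proposition to Eq. (8), with $m=C\eta^2g$. By Eq. (7), $S\int_0^S m\le C\eta^2\kappa$. All hypotheses hold for $p_0=C+\ln(2+\kappa)/(\pi\sigma')$. On the resulting barrier $v=p_0(1+O(a+\eta))$, so
$$v_*\le(1+Ca)\frac{\ln(2+\kappa)}{\pi\sigma'}+C. \tag{15}$$

### B. A barrier next to a resonance

A lower barrier can survive near a resonance at which the upward and downward jumps nearly cancel. Put $v_{\rm r}=C_1(\sqrt{aL}+\kappa L)$, with a large constant $C_1$ chosen below. If $v_{\rm r}\ge1$, Eq. (15) already gives $v_*\le Cv_{\rm r}$. Assume $v_{\rm r}<1$.

Consider flight times $d=MT/n$, where either $n=2$ and $M$ is odd, or $M=1$ and $n$ is even. Consecutive values differ by a factor of at most 3, so we can choose one with $\bar v=2/d\in[v_{\rm r},3v_{\rm r}]$. Set
$$D=nd,\qquad k=\frac{aD}{\bar v},\qquad \eta=\frac{c_1}{L},\qquad \delta_1=\frac k\eta+\eta.$$
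Since $D\le2\max(d,T)$, we have $k\le C(a/v_{\rm r}^2+\kappa/v_{\rm r})\le C/(C_1L)$. Taking first $c_1$ small and then $C_1$ large makes $\delta_1$ as small as needed.

In this subsection define $u$ by $E=\bar v^2(1/2-\eta u/D)$. Start from $|\mathrm{Im}\,t_0|\le r/2$, $|u_0-1|\le1/2$. The points $t_0+jd$, $0\le j<n$, are spaced by $T/n\ge c$ modulo $T$. As long as $t_j=t_0+jd+O(\eta)$, Lemma 1 therefore gives $v_j-v_0=O(a)$.

The implicit equation in (2) is solved by contraction, since $|\ell'/v_j|=O(k)$. Using $a=\bar vk/D\le3k/D$, induction gives, for $j\le n$,
$$v_j=\bar v\left[1-\frac{\eta}{D}\big(u_0+O(\delta_1)\big)\right],\qquad t_j=t_0+jd+\frac jn\,\eta\big(u_0+O(\delta_1)\big). \tag{16}$$
In particular $u_n=u_0+O(\delta_1)$.

The mapping $A:(t_0,u_0)\mapsto(t_n-D,u_n)$ is $P^n$ on the cylinder. By Eq. (3), it has the generating function $t_0u_n+\eta W(t_0,u_n)$, where
$$\eta W=u_n(t_n-D-t_0)-\frac{D}{2\eta\bar v^2}\sum_{j=0}^{n-1}(v_j-\bar v)^2d_j+\frac k\eta\sum_{j=0}^{n-1}\left[X(t_j)+X(t_{j+1})\right].$$
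Here we used $h_j+\frac12\bar v^2d_j=\frac12(v_j-\bar v)^2d_j+\bar v[\ell(t_j)+\ell(t_{j+1})]$ and dropped a constant.

By Eq. (16), the first two terms add up to $\eta[u_n^2/2+O(\delta_1)]$. In the last sum, pair $j$ with $j+n/2$. These times differ by $MT/2+O(\eta)$, and $M$ is odd. The symmetry of the cycle gives
$$|X(t_j)+X(t_{j+n/2})|\le C\eta\,m_1(\mathrm{Re}\,t_j).$$
The last term is thus $O(k)$, and $W=u_n^2/2+O(\delta_1)$.

The mappings generated by $t_0u+Q\eta W(t_0,u)$, $0\le Q\le1$, form the flow of the Hamiltonian $\eta W(t_0,u)$, where $t_0$ is determined by $x=t_0+Q\eta W_u$. The Proposition applies with $K_0=u^2/2$, $S=T$, $\sigma=r/4$, $\sigma'=r/8$ and the constant weight $C\delta_1$. Condition (10) holds for small $c_1$, since $T\le e^{CL}$.

We obtain a barrier for $P^n$. The union of its first $n$ images is a barrier for $P$, and by Eq. (16) it lies in $\bar v/2\le v\le2\bar v$. Hence $v_*\le6v_{\rm r}$, which completes the upper bound.

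### C. The lower bound

Orbits on an invariant graph minimize the action, so their second variation is nonnegative. This is the basis of converse KAM theory [10,18,19]. Put $w_j=v_j+\ell'(t_j)$ and vary $t_j$ by $\phi_j/w_j$. For an orbit on $\mathcal C$, Eq. (3) gives
$$\sum_j\frac{(\phi_{j+1}-\phi_j)^2}{d_j}\ \ge\ 2a\sum_j\frac{X''(t_j)}{w_j}\,\phi_j^2 \tag{17}$$
for every finitely supported sequence $\phi_j$. On $\mathcal C$ we have $w_j\asymp v_j\asymp1/d_j\asymp1/d_{j-1}$.

Choose $t_0$ at the maximum of $X''$. Since $c\le m_2(t_0)\le C/\langle t_0\rangle$, we have $\langle t_0\rangle\le C$. Taking $\phi_0=1$ and all other $\phi_j=0$ gives
$$w_0\ge c\sqrt a. \tag{18}$$

Now suppose that $v_*$ is below a sufficiently small constant, and take
$$\phi_j=\max\{0,\ 1-8|t_j-t_0|/T\}.$$
The left side of Eq. (17) is at most $16/T$. Collisions in the support are at least $c/v_*$ apart. Lemma 1 gives $w_j=w_0+O(a)$, so $w_j\ge w_0/2$ by Eq. (18).

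For $j\ne0$ in the support we have $\langle t_j\rangle\ge c/v_*$. By Eq. (5), the sum of $|X''(t_j)|$ over these indices is at most $Cv_*$. Therefore
$$\frac{16}{T}\ge\frac{(c-Cv_*)a}{w_0},$$
and $v_*\ge c\kappa$. In all cases, then, $v_*\ge c\min(1,\kappa)$. With Eq. (18), this proves Theorem 1. ∎

### D. Exponents and the average velocity

Regimes 1 and 2 give $\alpha=1/2$, $\beta=1$ and $z=-2$. The growing branch carries the factor $y_0^{5/2}$, so these exponents satisfy $z=(\alpha-5/2)/\beta$. This replaces the relation $z=\alpha/\beta$ proposed in Ref. [9].

A homogeneous law with these exponents would make $V_*/\sqrt{y_0}$ a function of $\epsilon$ alone. For a given large $\epsilon$, however, this ratio is at most $C\epsilon\sqrt L$ as $y_0\to0$, and at least $c\epsilon^2$ at $y_0=\epsilon^{-2}$. The collapse fails by an unbounded factor.

**Corollary.** *With respect to the invariant measure, the mean speed over the region below $\mathcal C$ is $(2/3+O(a^{1/4}))V_*$ in the original units.*

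*Proof.* On $\mathcal C$ the dynamics is a circle homeomorphism. If $\bar d$ is its mean flight time, then $|t_n-t_0-n\bar d|\le T$ for every $n$. Take $n=\lceil a^{-1/4}T/\bar d\,\rceil$. Any $n$ consecutive flights have mean duration $\bar d\,(1+O(a^{1/4}))$.

If $n>1$, these flights last $O(a^{-1/4})$ periods, during which $p$ changes by $O(a^{3/4})$ by Eqs. (6) and (7). In either case,
$$v=(2/\bar d)\,(1+O(a^{1/4}))+O(a^{3/4})\quad\text{on }\mathcal C.$$
Since $v_*\ge c\sqrt a$, this is $v_*(1+O(a^{1/4}))$. Integrating against $(v+\ell')\,dv\,dt$ gives the result. ∎

## V. The case of $\chi\gg y_0^{-5/2}$

**Theorem 2.** *Fix $N\ge1$. If $y_0\to0$ and $\kappa\to\infty$ with $\kappa\le y_0^{-N}$, then*
$$V_*=\left(\frac{3}{\pi^2}+o(1)\right)\chi y_0^2\,\ln(\chi^2y_0^5). \tag{19}$$
*The upper bound holds without the restriction $\kappa\le y_0^{-N}$.*

Here $\epsilon\to\infty$, so Lemma 1 allows any fixed $\sigma'<\sigma<r<\pi/3$. The upper bound follows from Eq. (15).

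For the lower bound, take $\sigma'=\pi/3-1/(16N)$ and let constants depend on $N$. We show that the existence of $\mathcal C$ forces the Fourier transform of one jump to be small at the collision frequency. We then compute that transform.

### A. The curve between jumps

The flights issuing from $\mathcal C$ are straight segments whose endpoints are related by an increasing bi-Lipschitz map. They do not cross, and they make $p$ a Lipschitz function of $(x,q)$, periodic in $q$. It satisfies $p_x+pp_q=-Gq$, so
$$p_0=\frac12\int_{-1}^1p\,dq$$
does not depend on $x$.

Let $\Omega$ consist of the middle thirds of the $x$-intervals between consecutive jumps. On each component, both $g$ and its integral are $O(a/S)$. Every trajectory therefore has constant $p$ there, up to $O(1/S)$. Two trajectories that never cross advance in the unwrapped variable $q$ by amounts differing by at most 2. Hence
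$$p=p_0+O(1/S)\quad\text{on }\Omega. \tag{20}$$

As $1/S\le Ca$, it follows that $p=p_0+O(a)$ everywhere. Theorem 1 then gives $p_0\ge c$ and $v_*=p_0(1+O(a))$. Put
$$\eta=2/p_0,\qquad \nu=2\pi/\eta=\pi p_0,\qquad \varrho=e^{-\sigma'\nu}.$$

In the variables of Eq. (8), the flights form a graph $u(x,Q)$ satisfying $u_Q+\partial_x[K(x,u,Q)]=0$. Apply part (a) of the Proposition with $m=Cg$, and define $I(x,Q)$ by $u=I+Z(x,I,Q)$. By Eq. (20), $I=1+O(1/S)$ on $\Omega$.

Along a trajectory, Eq. (9) gives $(1+Z_I)\,dI/dQ=-\eta R_x$, so $|dI/dx|\le C\varrho g$. Integrate from $\Omega$ toward the nearest jump and use Eq. (7). For $\Delta=u-1-Z(x,1,Q)$ we obtain
$$|\Delta|\le C|I-1|\le C\left(\frac1S+\frac{a\varrho}{\langle x\rangle}\right). \tag{21}$$

### B. A necessary condition

From now on $Z$ and $R$ are evaluated at $I=1$. Subtracting Eq. (9) from the equation for $u$ gives
$$\Delta_Q+\eta\,\partial_x(\Delta+\mathcal N+R)=0,\qquad |\mathcal N|\le C(g|\Delta|+\Delta^2).$$

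Let $\phi(x)$ be a cutoff equal to 1 around the jump at $x=0$. It falls to zero within the two adjacent components of $\Omega$, with $|\phi'|\le C/S$. Multiply the last equation by $\phi\,e^{i(\nu x-2\pi Q)}$ and integrate by parts. The terms containing $\phi\Delta$ cancel because $\eta\nu=2\pi$. Equations (7) and (21) bound the rest, leaving
$$\left|\iint\phi R\,e^{i(\nu x-2\pi Q)}dx\,dQ\right|\le C(S^{-1}+a^2\varrho). \tag{22}$$

By Eq. (13), $f=-\eta^2Gq^2/4+O(ag)$ in the complex strip. The estimate of $1-\Pi$ in Sec. III gives
$$R=-\tfrac14\eta^2q^2(1-\Pi)G+O(a\varrho g).$$
Since $\Pi e^{i\nu x}=0$, the function $\Pi(\phi e^{i\nu x})$ is an integral of the differences $\phi(x-s)-\phi(x)$ against a rapidly decaying kernel. Consequently $\int\phi\,e^{i\nu x}\,\Pi G\,dx=O(a/S)$. Also $\int_0^1q^2e^{-2\pi iQ}dQ=2/\pi^2$. Equation (22) becomes
$$\left|\int\phi\,G\,e^{i\nu x}dx\right|\le C\nu^2(S^{-1}+a^2\varrho). \tag{23}$$

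### C. The spectrum of the jump

Shift $U$ so that $U(0)=X(0)\in(-1,0)$. For real $|t|\le\lambda$, the facts recalled in Sec. II A give
$$(X-U)'=(1-U^2)(X-U)+O\big((X-U)^2+\lambda^{-1}\big).$$
The linear propagator is $U'(t)/U'(s)$. It is bounded for $s$ between $0$ and $t$, because $|U'|$ has a single maximum, equal to $4/3$, and $|U'(0)|\ge2/3$. A continuity argument gives $|X-U|\le C|t|/\lambda$ for $|t|\le\lambda^{1/3}$.

Put $x_1=a^{-1/8}$ and recall that $\lambda\ge a^{-1/2}$. Gronwall's inequality carries the last bound into the complex strip, and the differential equations carry it to second derivatives. Since $t-x=O(ax_1)$ in this range,
$$|G(x)+aU''(x)|\le Ca^{3/2}x_1\qquad(|\mathrm{Re}\,x|\le x_1,\ |\mathrm{Im}\,x|\le\sigma).$$

Replace $\phi$ in Eq. (23) by a sharp cutoff with endpoints in $\Omega$, and move the contour to $\mathrm{Im}\,x=\sigma$. These steps cost $O(a/S)$. On the new contour, the integrals of $|G|$ and $a|U''|$ over $|\mathrm{Re}\,x|>x_1$ are $O(a/x_1)$, by Eqs. (7) and (4). Thus
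$$\int\phi\,G\,e^{i\nu x}dx=-a\int_{-\infty}^{\infty}U''e^{i\nu t}dt+O(a^{9/8}\varrho+a/S). \tag{24}$$

The remaining integral is explicit. For $0<\mathrm{Re}\,s<1$, Eq. (4) and integration by parts with the primitive $\zeta/(1+\zeta)$ give
$$\int_{-\infty}^\infty U'e^{3st}dt=-3\int_0^\infty\frac{\zeta^{-s}e^{-s\zeta}}{(1+\zeta)^2}\,d\zeta=-3s\int_0^\infty\zeta^{-s}e^{-s\zeta}d\zeta=-3s^s\,\Gamma(1-s).$$
Let $s\to i\nu/3$. Time shifts do not affect the modulus, so
$$\left|\int_{-\infty}^\infty U''e^{i\nu t}dt\right|^2=\frac{6\pi\nu^3}{e^{2\pi\nu/3}-1}. \tag{25}$$
This is a Planck spectrum, as is familiar for Lambert-function trajectories in the theory of moving mirrors [20]. It vanishes at no positive frequency.

Combining Eqs. (23)–(25) with $aS\asymp\kappa$ and $\nu\ge c$, we find
$$1\le C\nu^{1/2}\left(\kappa^{-1}e^{\pi\nu/3}+a^{1/8}e^{\nu/(16N)}\right).$$
Suppose that $\nu\le(1-\delta_2)(3/\pi)\ln\kappa$ along a subsequence, for a fixed $\delta_2>0$. Since $\kappa\le a^{-N}$, the right side is at most
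$$C(\ln\kappa)^{1/2}(\kappa^{-\delta_2}+a^{1/16}),$$
which tends to zero. This is a contradiction. Hence $p_0=\nu/\pi\ge(3/\pi^2-o(1))\ln\kappa$. Finally $V_*\sim\lambda p_0$, $\lambda\sim\chi y_0^2$ and $\kappa\sim\chi^2y_0^5$, which proves Eq. (19). ∎

## VI. Conclusion

For small $y_0$ and every $\chi$, we have located the first invariant spanning curve of the van der Pol accelerator to within one logarithmic factor. Its growth exponents in $\chi$ are successively $0$, $1$, $3$ and $1$, with crossovers at $y_0^{-2}$, $y_0^{-9/4}$ and $y_0^{-5/2}$. The scaling picture of Ref. [9] describes the first of these. Beyond the third, Eq. (19) gives the leading term. Its constant comes from the distance $\pi/3$ between the real axis and the singularities of the jump.

The exact logarithmic corrections in regimes 2 and 3 remain undetermined. For fixed $y_0$ and $\chi\to\infty$, we obtain growth between $\chi$ and $\chi\ln\chi$, but no sharp lower bound. A particle of positive mass has not been treated.

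Our results concern the maximal speed and the mean speed below the curve. The saturated ensemble average measured in Ref. [9] is at most $V_*$ for slow initial conditions. A matching lower bound for that average would need information on the ergodic components of the chaotic sea, which we do not have.
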